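\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Grz}{\mathsf{Grz}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\up}{{\uparrow}}
\newcommand{\bw}{\mathsf{bw}}
\newcommand{\seg}{\mathsf{seg}}
\newcommand{\nx}{\mathsf{next}}
\newcommand{\lk}{\mathsf{link}}

\title{On Independent Axiomatizability of Logics\\ with the Finite Model Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the finite model property does not imply independent axiomatizability.
Specifically, we construct a decidable intermediate logic of width $4$ which has the finite model property but no independent set of axioms, and a normal extension of the modal logic $\Grz$ with the same properties.
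We also prove that the known necessary condition for independent axiomatizability, stated in terms of immediate predecessors, is sufficient.
It follows that exactly $\aleph_0$ intermediate logics with the finite model property have no independent axiomatization.
\end{abstract}

\section{Introduction}

A set of axioms is independent if none of its members follows from the others.
Any finite set of axioms can be pruned to an independent one, and by a classical observation of Tarski, every countable first-order theory has an independent axiomatization.
The matter is more delicate for propositional logics, whose axioms are used together with the rule of substitution.
There it corresponds to asking whether a variety of algebras has an irredundant basis of identities.
Our general reference for intermediate and modal logics is Chagrov and Zakharyaschev \cite{CZ97}.

Infinite independent sets of intuitionistic formulas were constructed by Jankov \cite{Jankov}, using formulas attached to finite algebras or, equivalently, to finite frames.
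Every locally tabular intermediate logic is axiomatized by such formulas (see \cite{Bezh,Citkin}), and keeping only those of the minimal excluded frames makes the axiomatization independent.
The general problem was settled negatively by Chagrov and Zakharyaschev \cite{CZ95}, who found an intermediate logic, and normal extensions of $\mathsf{K4}$ and $\Grz$, with no independent axiomatization.
More recently, Gorbunov and Shkatov obtained such examples among quasi-normal modal logics \cite{GS22} and among the extensions of Solovay's system $\mathsf S$ \cite{GS24}.

Between local tabularity and the general case lies the finite model property.
To the best of our knowledge, it has remained open whether every intermediate logic, or every normal extension of $\mathsf{K4}$, with this property is independently axiomatizable.
The property is a real obstacle to the method of \cite{CZ95}.
That method exhibits a finitely axiomatizable logic $L\subsetneq M$ which is contained in no immediate predecessor of $M$, and this forces $L$ and $M$ to have the same finite frames.
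If $M$ is to have the finite model property, it must therefore be exactly the logic of the finite $L$-frames.
One has to identify every formula whose refutation requires an infinite $L$-frame.

We do this for a logic whose frames contain copies of the Rieger--Nishimura ladder.
Formulas which move along such a ladder go back to Fine \cite{FineInc}, and recording two positions by a single point is familiar from simulations of Minsky machines \cite[Chapter 16]{CZ97}.
Our main axiom advances one position by one step and the other by two.
If both positions lie on the same ladder, the process never stops and the distance between them grows.
If they lie on different ladders, it can be cut off after finitely many steps.
The first fact rules out immediate predecessors, and the second gives the finite model property.

We obtain, for each $n\geq4$, a decidable normal extension of $\Grz$ of width $n$ which has the finite model property and no independent axiomatization, and an intermediate logic with the same properties.
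We also show that the necessary condition for independent axiomatizability used in \cite{CZ95} is sufficient.
As a consequence, there are only countably many counterexamples with the finite model property.

Section 2 fixes notation and states the results that we quote.
Section 3 proves the criterion, constructs the logics, and ends by counting the counterexamples.

\section{Preliminary Definitions}

Let $B$ be intuitionistic logic $\Int$ or a normal modal logic.
Extensions of modal logics are always assumed to be normal.
We write $B\oplus\Gamma$ for the least extension of $B$ containing $\Gamma$.
The extensions of $B$ form a distributive lattice under $\cap$ and $\oplus$, whose compact elements are the logics finitely axiomatizable over $B$ \cite[Chapter 4]{CZ97}.
An \emph{immediate predecessor} of $M$ in this lattice is a logic $N\subsetneq M$ with no logic strictly between $N$ and $M$.

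\begin{definition}
A set $\Gamma$ is an \emph{independent axiomatization} of $M$ over $B$ if $M=B\oplus\Gamma$ and $\gamma\notin B\oplus(\Gamma-\{\gamma\})$ for all $\gamma\in\Gamma$.
\end{definition}

In a poset, we say that $x$ \emph{sees} $y$ if $x\leq y$, and we put $\up x=\{y\mid x\leq y\}$.
We write $x\parallel y$ if $x$ and $y$ are incomparable, and $\max A$ for the set of maximal elements of $A$.
A poset is \emph{Noetherian} if it has no infinite strictly ascending chain.
In that case every point of a set $A$ sees a point of $\max A$.
A poset has \emph{width at most $n$} if it has no antichain of $n+1$ points.

The formula $\Diamond\varphi$ is true at $x$ if $x$ sees a point at which $\varphi$ is true.
The Kripke frames of Grzegorczyk's logic $\Grz$ are the Noetherian posets.
Unless we say ``Kripke frame'', a \emph{frame} will mean a Noetherian poset with a least element, its \emph{root}.
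A frame has width at most $n$ iff it validates
\[
\bw_n=\bigwedge_{i\leq n}\Diamond p_i\to\bigvee_{i,j\leq n,\ i\neq j}\Diamond(p_i\wedge\Diamond p_j).
\]
A logic has the \emph{finite model property} if it is the logic of a class of finite Kripke frames.

We use the following case of Fine's finite width theorem \cite{FineI}; see also \cite[Chapter 10]{CZ97}.

\begin{prop}\label{prop:fine}
Every extension of $\Grz\oplus\bw_n$ is the logic of a class of frames.
\end{prop}

Let $T$ be the G\"odel translation, and put $\rho M=\{\varphi\mid T(\varphi)\in M\}$.
A poset validates $\varphi$ intuitionistically iff it validates $T(\varphi)$.
The next statement is the Blok--Esakia theorem; see \cite[Chapter 9]{CZ97}.

\begin{prop}\label{prop:BE}
The map $\rho$ is an isomorphism from the lattice of extensions of $\Grz$ onto the lattice of extensions of $\Int$.
\end{prop}

We need two standard ways of making a frame smaller.
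A partition of a frame is \emph{tuned} if, whenever some point of a block $A$ sees a point of a block $A'$, every point of $A$ does; this condition goes back to Franz\'en \cite{Seg}.
Put $A\leq A'$ in this situation.
The projection onto the blocks is then a p-morphism, so the quotient validates every formula valid in the original frame.
In particular, the quotient is again a frame.
The second way is Fine's selection of maximal points \cite{FineII}.

\begin{prop}\label{prop:select}
Fix a valuation on a frame and a formula $\chi$ written with $\Diamond$ and Boolean connectives.
Suppose $Y$ contains the maximal points of the truth set of each subformula of $\chi$.
Then restricting the model to $Y$ does not change the truth value of any subformula of $\chi$ at any point of $Y$.
\end{prop}

\begin{proof}
Use induction on subformulas.
If $\Diamond\theta$ holds at $y\in Y$ in the original model, then $y$ sees a maximal point of the truth set of $\theta$, and that point lies in $Y$.
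The other cases are immediate.
\end{proof}

\section{Theorems}

We begin with the criterion.
The forward direction is the lemma on which \cite{CZ95} rests, and we include its proof for completeness.

\begin{theorem}\label{thm:criterion}
An extension $M$ of $B$ has an independent axiomatization over $B$ if and only if every logic $L\subsetneq M$ which is finitely axiomatizable over $B$ is contained in an immediate predecessor of $M$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be an independent axiomatization, and let $L$ be as in the statement.
If $\Gamma$ is finite, put $\gamma=\bigwedge\Gamma$ and $L'=L$.
If $\Gamma$ is infinite, choose $\gamma\in\Gamma$ outside a finite subset of $\Gamma$ from which the axioms of $L$ follow, and put $L'=B\oplus(\Gamma-\{\gamma\})$.
In both cases $L\subseteq L'$, $\gamma\notin L'$ and $L'\oplus\gamma=M$.
By Zorn's lemma, some logic is maximal among those between $L'$ and $M$ which omit $\gamma$.
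It is an immediate predecessor of $M$.

For the converse, we may assume that $M$ is not finitely axiomatizable over $B$.
Enumerate $M$ as $\beta_0,\beta_1,\dots$.
We construct formulas $\gamma_k\in M$ and immediate predecessors $N_k$ of $M$ such that
\[
\gamma_j\in N_k\iff j\neq k,\qquad\text{and}\qquad\beta_k\in B\oplus\{\gamma_0,\dots,\gamma_k\}.
\]
Then $\{\gamma_k\mid k<\omega\}$ is an independent axiomatization of $M$.

At step $k$, let $A=B\oplus\{\gamma_j\mid j<k\}$ and $P=M\cap\bigcap_{j<k}N_j$.
Choose an immediate predecessor $N_k\supseteq A$ of $M$.
For $j<k$ we have $A\oplus N_j=M$, because $\gamma_j\in A-N_j$.
Distributivity gives $A\oplus P=M$.
Hence there is $\delta\in P-N_k$, and there is $\delta'\in P$ with $\beta_k\in A\oplus\delta'$.
The formula $\gamma_k=\delta\wedge\delta'$ has the required properties.
\end{proof}

We now describe the frames of our logics, starting with the ladders.

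\begin{definition}
A \emph{segment} in a poset is a sequence $(a_0,\dots,a_k)$ of distinct points, with $k\geq3$, such that $a_j<a_i$ iff $j\geq i+2$.
A \emph{window} is a segment with four points.
A \emph{component} of the poset is a connected component of the graph $\parallel$, and a \emph{ladder} is a component which contains a window.
\end{definition}

\begin{lemma}\label{lem:ladder}
Let $P$ be a Noetherian poset in which each point is incomparable with at most two points.
\begin{itemize}
\item[(i)] Of any two distinct components, one lies entirely above the other.
\item[(ii)] If $(a_0,\dots,a_k)$ is a segment, $b\parallel a_k$ and $b\neq a_{k-1}$, then $(a_0,\dots,a_k,b)$ is a segment.
\item[(iii)] Every ladder has an enumeration $w_0,w_1,\dots$, finite or of type $\omega$, such that $w_j<w_i$ iff $j\geq i+2$. Its windows are the sequences $[i]=(w_i,w_{i+1},w_{i+2},w_{i+3})$.
\end{itemize}
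\end{lemma}

\begin{proof}
If $x$ is comparable with two incomparable points, then it is above both or below both.
Applying this along paths of the graph $\parallel$ gives (i).

For (ii), note that $b$ is not one of the $a_i$.
Each of $a_{k-1}$ and $a_{k-2}$ is already incomparable with two points of the segment, so both are comparable with $b$.
Since $a_k<a_{k-2}$ and $b\parallel a_k$, the point $b$ is not above them.
It is therefore below both, and hence below every $a_i$ with $i<k$.

The dual of (ii) extends segments at the other end.
Starting from a window, extend at that end for as long as possible; this stops because $P$ is Noetherian.
Then apply (ii) for as long as possible.
The resulting set is closed under $\parallel$, so it is the whole component, enumerated as required.
Any window in it is a path of the graph $\parallel$, and the condition $a_2<a_0$ fixes its direction.
This proves (iii).
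\end{proof}

In such a poset the windows are linearly ordered.
We write $a\prec b$ if the ladder of $a$ lies above that of $b$, or if $a=[i]$ and $b=[j]$ in one ladder with $i<j$.
For $a=[i]$, we write $a^+=[i+1]$ and $a^{++}=[i+2]$ when these windows exist.

Say that an upset $U$ \emph{stops at} a window $a=(a_0,a_1,a_2,a_3)$ if $a_0,a_1\in U$ and $a_2\notin U$.
Then
\begin{equation}\label{eq:stop}
\text{if $U\subseteq U'$, $U$ stops at $a$, and $U'$ stops at $b$, then $a\preceq b$.}
\end{equation}
Indeed, if $b\prec a$, then $a_0$ or $a_1$ sees $b_2$, so $b_2\in U\subseteq U'$.

\begin{definition}
Let $F$ be a frame.
The \emph{sort} of a point is the number of maximal points that it sees.
For a maximal point $m$, let $\Lambda_m$ be the upset of all points of sort $1$ which see $m$.
For a point $e$ of sort $3$, put
\[
I(e)=\bigcup\{\up c\mid e\leq c\text{ and $c$ has sort }2\}.
\]
A pair $(a,b)$ of windows in the same $\Lambda_m$ is a \emph{link} if there is a point $e$ of sort $3$, called a \emph{witness}, such that $I(e)$ stops at $a$ and $\up e$ stops at $b$.
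\end{definition}

Thus a witness records two positions: how far down it sees through points of sort $2$, and how far down it sees altogether.
From now on, windows, components and ladders are always taken in the posets $\Lambda_m$.

\begin{definition}
A frame is \emph{critical} if it has exactly three maximal points and contains two incomparable points of sort $3$.
A frame is \emph{admissible} if it has at most three maximal points and, in case it is critical, satisfies the following.
\begin{itemize}
\item[(C1)] For each $m$, every point of $\Lambda_m$ is incomparable with at most two points of $\Lambda_m$.
\item[(C2)] If $x\parallel y$ and both have sort $3$, then $x$ sees every point of sort $1$.
\item[(C3)] If $(a,b)$ is a link and $a^+$ exists, then $b^{++}$ exists and $(a^+,b^{++})$ is a link.
\end{itemize}
A link of the form $([i],[i+d])$, with both windows in one ladder, has \emph{span} $d$.
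Links between different ladders have no span.
\end{definition}

A witness fails to see some point of sort $1$.
So, in a critical admissible frame, (C2) implies that \emph{every witness is comparable with all points of sort $3$}.

\begin{lemma}\label{lem:links}
The following hold in any critical admissible frame.
\begin{itemize}
\item[(i)] If $(a,b)$ is a link, then $a\preceq b$. If $(a',b')$ is another link in the same $\Lambda_m$ and $a\prec a'$, then $b\preceq b'$.
\item[(ii)] Let $([i],[i+d])$ be a link in a ladder $K$, with $d\geq1$. Then $K$ is infinite, and $([i+k],[i+d+2k])$ is a link for every $k$. Every link $([j],[j'])$ in $K$ with $j\geq i+3$ has span greater than $d$.
\item[(iii)] Suppose that no link has positive span, and let $a$ be a window such that $a^+$ exists. Then there are only finitely many links $(a,b)$, and in each of them the ladder of $b$ lies strictly below that of $a$.
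\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $e$ and $e'$ be witnesses of the two links.
The first claim follows from \eqref{eq:stop}, since $I(e)\subseteq\up e$.
If $e\leq e'$, then $I(e')\subseteq I(e)$, and so $a'\preceq a$.
As $e$ and $e'$ are comparable, $a\prec a'$ forces $e'<e$.
Then $\up e\subseteq\up e'$, and so $b\preceq b'$.

(ii) Suppose $([i+k],[i+d+2k])$ is a link.
The window $[i+k+1]$ exists, because $i+k+1\leq i+d+2k$.
So (C3) gives the next link.
By induction all these links exist, and $K$ is infinite.
For the last claim, take $k=j-i-1$ and apply (i) to obtain
\[
j'\geq i+d+2(j-i-1)=j+d+(j-i-2)>j+d.
\]

(iii) Let $(a,b)$ be a link.
If $a$ and $b$ were in the same ladder, then $b=a$, and $(a^+,a^{++})$ would be a link of span $1$.
So $b$ lies in a lower ladder.
If $(a,b')$ is also a link, then comparing it with $(a^+,b^{++})$ gives $b'\preceq b^{++}$, and symmetrically $b\preceq (b')^{++}$.
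Hence $b$ and $b'$ lie in one ladder, and their indices differ by at most $2$.
\end{proof}

\begin{lemma}\label{lem:generated}
Let $s$ be a point of an admissible frame $F$. Then $\up s$ is admissible.
If $\up s$ is critical, then so is $F$, and the two frames have the same ladders and links.
\end{lemma}

\begin{proof}
Passing to $\up s$ does not change the sort of a point.
Suppose $\up s$ is critical, with incomparable points $x,y$ of sort $3$.
Then $F$ is critical, and by (C2), $x$ sees all points of sort $1$.
Every witness $e$ is comparable with $x$ and fails to see a point of sort $1$, so $x<e$.
Thus $\up s$ contains every $\Lambda_m$ and every witness, and (C1)--(C3) pass from $F$ to $\up s$.
\end{proof}

Next we express admissibility by a formula.
All the letters $p,p_i,q_i,x_i,z,z'$ and $y_0,\dots,y_3$ below are distinct variables.
For $k=3,4$, let
\[
\mu_k=\bigwedge_{i=1}^k\Diamond\Box\Big(q_i\wedge\bigwedge_{1\leq j\leq k,\ j\neq i}\neg q_j\Big).
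\]
Let $s_k$ be the Boolean combination which says that exactly $k$ of $\Diamond\Box q_1,\Diamond\Box q_2,\Diamond\Box q_3$ hold.
Put
\begin{align*}
\lambda&=\neg\Diamond\Box q_2\wedge\neg\Diamond\Box q_3,\\
\kappa&=\mu_3\wedge\Diamond(s_3\wedge z\wedge\neg\Diamond z')\wedge\Diamond(s_3\wedge z'\wedge\neg\Diamond z),\\
\seg(p_0,\dots,p_k)&=\bigwedge_i\big(\Diamond p_i\wedge\Box(p_i\to\lambda)\big)
\wedge\bigwedge_{j\geq i+2}\Box(p_j\to\Diamond p_i)\\
&\qquad\wedge\bigwedge_{j<i+2,\ j\neq i}\Box(p_j\to\neg\Diamond p_i),\\
\nx(\varphi,\varphi')&=\lambda\wedge\Diamond\varphi\wedge\neg\varphi\wedge\neg\Diamond\varphi'.
\end{align*}
Writing $\Diamond_2\varphi$ for $\Diamond(s_2\wedge\Diamond\varphi)$, put
\[
\lk(\varphi_0,\varphi_1,\varphi_2;\theta_0,\theta_1,\theta_2)=
\Diamond\big(s_3\wedge\Diamond_2\varphi_0\wedge\Diamond_2\varphi_1\wedge\neg\Diamond_2\varphi_2
\wedge\Diamond\theta_0\wedge\Diamond\theta_1\wedge\neg\Diamond\theta_2\big).
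\]
Finally, abbreviate $y_4=\nx(y_2,y_3)$ and $y_5=\nx(y_3,y_4)$, and define
\begin{align*}
\alpha_0&=\neg\mu_4,\\
\alpha_1&=\neg\Big(\kappa\wedge\Diamond\big(\lambda\wedge p_0\wedge\bigwedge_{i=1}^3\neg\Diamond p_i\big)
\wedge\bigwedge_{i=1}^3\Diamond\big(\lambda\wedge p_i\wedge\neg\Diamond p_0\wedge\bigwedge_{1\leq j<i}\neg p_j\big)\Big),\\
\alpha_2&=\neg\big(\kappa\wedge\Diamond(s_3\wedge z\wedge\neg\Diamond z'\wedge\neg\Diamond p)\wedge\Diamond(s_1\wedge p)\big),\\
\alpha_3&=\kappa\wedge\seg(x_0,\dots,x_4)\wedge\seg(y_0,\dots,y_3)\wedge\lk(x_0,x_1,x_2;y_0,y_1,y_2)\\
&\qquad\to\Diamond y_4\wedge\Diamond y_5\wedge\lk(x_1,x_2,x_3;y_2,y_3,y_4),\\
\psi_d&=\neg\big(\kappa\wedge\seg(x_0,\dots,x_{d+3})\wedge\lk(x_0,x_1,x_2;x_d,x_{d+1},x_{d+2})\big)\qquad(d\geq1).
\end{align*}

\begin{definition}
For $n\geq4$, let
\[
L_n=\Grz\oplus\{\bw_n,\alpha_0,\alpha_1,\alpha_2,\alpha_3\}
\qquad\text{and}\qquad
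M_n=L_n\oplus\{\psi_d\mid d\geq1\}.
\]
\end{definition}

\begin{prop}\label{prop:correspondence}
A frame validates $L_n$ iff it is admissible and has width at most $n$.
An admissible frame refutes $\psi_d$ iff it is critical and has a link of span $d$.
\end{prop}

\begin{proof}
A formula is valid iff it holds at the root of each $\up s$ under all valuations.
By Lemma \ref{lem:generated}, it is therefore enough to determine when the $\alpha_i$ and $\psi_d$ hold at the root under all valuations.

The formula $\mu_k$ is satisfiable at the root iff there are at least $k$ maximal points.
So $\alpha_0$ says that there are at most three, which we now assume.
If $\mu_3$ holds at the root, the maximal points can be listed as $m_1,m_2,m_3$, where $m_i$ satisfies $q_j$ iff $i=j$.
Then $\Diamond\Box q_i$ holds exactly at the points which see $m_i$.
Hence $s_k$ defines sort $k$, and $\lambda$ defines $\Lambda_{m_1}$.
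It follows that $\kappa$ is satisfiable at the root iff the frame is critical, and in that case any maximal point can be chosen as $m_1$.
If the frame is not critical, then $\alpha_1,\alpha_2,\alpha_3$ and all $\psi_d$ hold at the root.
Assume from now on that it is critical.

A refutation of $\alpha_1$ gives a point of $\Lambda_{m_1}$ incomparable with three distinct points of $\Lambda_{m_1}$.
A refutation of $\alpha_2$ gives two incomparable points of sort $3$, one of which fails to see a point of sort $1$.
Conversely, either configuration gives a refutation if we assign the appropriate singletons to the variables.
Thus $\alpha_1$ and $\alpha_2$ express (C1) and (C2).

Assume (C1), and consider a valuation under which $\kappa$ holds at the root.
Say that a formula \emph{names} a point if it is true at that point only.
We claim that, for $k\geq3$, the formula $\seg(p_0,\dots,p_k)$ holds at the root iff $p_0,\dots,p_k$ name the successive points of a segment in $\Lambda_{m_1}$.
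If it holds, the truth sets $P_i$ of the $p_i$ are nonempty, pairwise disjoint subsets of $\Lambda_{m_1}$.
For $0<i<k$, a point of $P_i$ is incomparable with every point of $P_{i-1}\cup P_{i+1}$, so both of these sets are singletons by (C1).
As $k\geq3$, this covers all the $P_i$, and the formula then says that their points form a segment.
The converse is clear.

Suppose $\varphi,\varphi'$ name the last two points $a_{k-1},a_k$ of a segment in $\Lambda_{m_1}$.
Then $\nx(\varphi,\varphi')$ holds at $b$ iff $b\in\Lambda_{m_1}$, $b<a_{k-1}$ and $b\not\leq a_k$.
Such a point is incomparable with $a_k$, since $a_k\not<a_{k-1}$.
By Lemma \ref{lem:ladder}, the formula names the next point of the ladder if there is one, and is false everywhere otherwise.

Consequently, the premise of $\alpha_3$ holds at the root iff $x_0,\dots,x_4$ name the points of consecutive windows $a,a^+$ in $\Lambda_{m_1}$, the variables $y_0,\dots,y_3$ name the points of a window $b$ there, and $(a,b)$ is a link.
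The conclusion then says that $b^{++}$ exists and that $(a^+,b^{++})$ is a link.
So $\alpha_3$ expresses (C3).
In the same way, $\psi_d$ can be refuted at the root iff some link has span $d$.
\end{proof}

By Lemma \ref{lem:links}(ii), a link of positive span requires an infinite ladder.
Hence \emph{$L_n$ and $M_n$ have the same finite frames}.
The two logics are nevertheless distinct.

\begin{lemma}\label{lem:example}
There is an admissible frame of width at most $4$ which refutes $\psi_1$.
\end{lemma}

\begin{proof}
Take points $m_1,m_2,m_3,u,u',r$ and $w_j,c_j,e_j$ for $j<\omega$.
Order them by the reflexive transitive closure of
\begin{align*}
&w_j<m_1, && w_j<w_k\quad(k\leq j-2),\\
&c_{j+1}<c_j<m_2, && c_j<w_k\quad(k\leq j+1),\\
&e_{j+1}<e_j<m_3,\quad e_j<c_j, && e_j<w_k\quad(k\leq 2j+2),\\
&r<u<e_j, && r<u'<e_j.
\end{align*}
This poset has root $r$.
It is Noetherian, since every point other than $r,u,u'$ sees only finitely many points.
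It is the union of the four chains
\[
\{m_1,u,r\}\cup\{w_{2j}\}_j,\qquad\{u'\}\cup\{w_{2j+1}\}_j,\qquad\{m_2\}\cup\{c_j\}_j,\qquad\{m_3\}\cup\{e_j\}_j.
\]
The set $\Lambda_{m_1}$ consists of $m_1$ and the ladder $w_0,w_1,\dots$, while $\Lambda_{m_2}$ and $\Lambda_{m_3}$ are singletons.
The points of sort $2$ are the $c_j$.
The only incomparable points of sort $3$ are $u$ and $u'$, and they see all points of sort $1$.
So the frame is critical and satisfies (C1) and (C2).

The witnesses are the $e_j$.
The set $I(e_j)=\up c_j$ stops at $[j]$, and $\up e_j$ stops at $[2j+1]$.
Thus the links are the pairs $([j],[2j+1])$.
Condition (C3) holds, and $([0],[1])$ has span $1$.
\end{proof}

The next lemma is the reason why $M_n$ has no immediate predecessor containing $L_n$.
Collapsing the top of a ladder destroys its short links and leaves its long ones.

\begin{lemma}\label{lem:collapse}
If a frame $F$ validates $L_n$ and refutes $\psi_d$, then some p-morphic image of $F$ validates $\psi_d$ and refutes $\psi_{d+3}$.
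\end{lemma}

\begin{proof}
The frame is critical and has a link $([i],[i+d])$ in an infinite ladder $K=\{w_0,w_1,\dots\}$ of some $\Lambda_m$.
Partition $F$ into the following blocks:
\begin{itemize}
\item the set $Z$, consisting of $w_0,\dots,w_{i+2}$ and all components of $\Lambda_m$ above $K$;
\item the union $Z'$ of all components of $\Lambda_m$ below $K$, if there are any;
\item the sets $\Lambda_{m'}$ for the two maximal points $m'\neq m$;
\item the singletons of all remaining points.
\end{itemize}
The blocks $Z$ and $\Lambda_{m'}$ are upsets.
Every point of $Z'$ sees itself and all of $\Lambda_m-Z'$, and sees nothing outside $\Lambda_m$.
Hence the partition is tuned.
The quotient $F'$ validates $L_n$, and so it is admissible.

Since $m\in Z$, the maximal points of $F'$ are $Z$ and the two blocks $\Lambda_{m'}$, and the projection preserves sorts.
The singletons in the last item are ordered as in $F$, and they include all points of sorts $2$ and $3$.
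In particular, $F'$ is critical.
The image of $\Lambda_m$ consists of the points $w_j$ with $j\geq i+3$, the greatest element $Z$, and possibly the least element $Z'$.
So these $w_j$ form the only ladder of $F'$.
For $e$ of sort $3$, the sets $\up e$ and $I(e)$ meet this ladder in the same points in $F$ and in $F'$.

The links of $F'$ are therefore the links $([j],[j'])$ of $F$ in $K$ with $j\geq i+3$.
By Lemma \ref{lem:links}(ii), none of them has span $d$, and $([i+3],[i+d+6])$ is among them.
Proposition \ref{prop:correspondence} completes the proof.
\end{proof}

We now show that links of positive span are the only obstruction to finite models.

\begin{theorem}\label{thm:fmp}
The logic $M_n$ has the finite model property.
\end{theorem}

\begin{proof}
Let $\chi\notin M_n$.
By Proposition \ref{prop:fine}, there is a frame $F$ for $M_n$ with a valuation refuting $\chi$ at the root.
Let $Y_0$ consist of the root, the maximal points of $F$, and the maximal points of the truth sets of all subformulas of $\chi$.
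This set is finite, because $F$ has finite width.

Consider any finite $Y\supseteq Y_0$ with the induced order.
It is a frame of width at most $n$, and it refutes $\chi$ by Proposition \ref{prop:select}.
It has the same maximal points as $F$, and each of its points has the same sort as in $F$.
Since $L_n$ and $M_n$ have the same finite frames, it suffices to choose $Y$ admissible.

If $F$ is not critical, then neither is $Y_0$, and we take $Y=Y_0$.
Suppose $F$ is critical.
Then every such $Y$ inherits (C1) and (C2), and only (C3) needs attention.
As $F$ validates all $\psi_d$, none of its links has positive span.

\medskip
\textbf{Step 1}: We choose the points of sort $1$.
Let $S_0$ be the set of points of sort $1$ in $Y_0$.
List the ladders which meet $S_0$ as $K_1,\dots,K_t$, so that within each $\Lambda_m$ the higher ladders come first.
For $j=1,\dots,t$, obtain $S_j$ from $S_{j-1}$ by adding the points of $b^{++}$ for every link $(a,b)$ such that $b$ lies in $K_j$, the window $a^+$ exists, and $a,a^+$ are contained in $S_{j-1}$.
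By Lemma \ref{lem:links}(iii), each $S_j$ is finite.
Put $S=S_t$.

\medskip
\textbf{Claim.} If $(a,b)$ is a link, $a^+$ exists, and $a,a^+,b$ are contained in $S$, then $b^{++}$ is contained in $S$.

\medskip
Indeed, $S\subseteq S_0\cup K_1\cup\dots\cup K_t$, so every ladder which meets $S$ is on our list.
Say that $a$ lies in $K_i$ and $b$ in $K_j$.
Lemma \ref{lem:links}(iii) gives $i<j$.
No point of $K_i$ is added after stage $i$, so $a$ and $a^+$ are contained in $S_{j-1}$.
Hence $b^{++}$ is contained in $S_j$, which proves the claim.

\medskip
\textbf{Step 2}: We choose the remaining points.
For $w\in S$, let $C_w$ be the set of points of sort $2$ which see $w$.
Let $E$ consist of one witness for each link of $F$ whose two windows are contained in $S$.
Put
\[
Y=Y_0\cup S\cup E\cup\bigcup_{w\in S}\max C_w.
\]
This set is finite, and its points of sort $1$ are those of $S$.
So the windows of $Y$ are the windows of $F$ contained in $S$.

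Let $e\in Y$ have sort $3$, and let $w\in S$.
In $F$, we have $w\in I(e)$ iff $e$ sees a point of $C_w$, iff $e$ sees a point of $\max C_w$.
Thus $I(e)\cap S$ is the same whether computed in $F$ or in $Y$, and so is $\up e\cap S$.
By the choice of $E$, the links of $Y$ are exactly the links of $F$ whose windows are contained in $S$.

Now let $(a,b)$ be a link of $Y$ such that $a^+$ exists in $Y$.
By (C3) for $F$, the pair $(a^+,b^{++})$ is a link of $F$.
By the claim, $b^{++}$ is contained in $S$.
So $b^{++}$ exists in $Y$, and $(a^+,b^{++})$ is a link of $Y$.
Hence $Y$ is admissible.
\end{proof}

Putting these results together gives the main theorem.

\begin{theorem}\label{thm:main}
Let $n\geq4$.
\begin{itemize}
\item[(i)] The modal logic $M_n$ is decidable, is the logic of a class of finite frames of width at most $n$, and has no independent axiomatization over any of $\mathsf K$, $\mathsf{K4}$, $\mathsf{S4}$, $\Grz$.
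\item[(ii)] The intermediate logic $\rho M_n$ is decidable, is the logic of the same class of finite frames, and has no independent axiomatization over $\Int$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Theorem \ref{thm:fmp}, $M_n$ is the logic of the finite admissible frames of width at most $n$.
This class is decidable, so the complement of $M_n$ is recursively enumerable.
As $M_n$ is recursively axiomatized, it is decidable.

The logic $L_n$ is finitely axiomatizable over each of the four base logics, and $L_n\subsetneq M_n$ by Lemma \ref{lem:example}.
Let $L_n\subseteq N\subsetneq M_n$.
Then $\psi_d\notin N$ for some $d$, and by Proposition \ref{prop:fine}, some frame for $N$ refutes $\psi_d$.
Lemma \ref{lem:collapse} gives a frame for $N\oplus\psi_d$ which refutes $\psi_{d+3}$.
Therefore
\[
N\subsetneq N\oplus\psi_d\subsetneq M_n.
\]
So no immediate predecessor of $M_n$ contains $L_n$, and Theorem \ref{thm:criterion} applies.

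(ii) The first two claims follow from (i) and the definition of $\rho$.
By Proposition \ref{prop:BE}, $\rho$ preserves compact elements, and it preserves and reflects immediate predecessors.
Hence $\rho L_n$ is a finitely axiomatizable proper sublogic of $\rho M_n$ contained in no immediate predecessor of $\rho M_n$.
Apply Theorem \ref{thm:criterion} again.
\end{proof}

In algebraic terms, there is a finitely based variety $\mathcal U$ of Heyting algebras whose finite members generate a proper subvariety with no cover inside $\mathcal U$.

We finish by counting the counterexamples.
The converse direction of Theorem \ref{thm:criterion} shows that all of them arise in the way that ours do.

\begin{prop}\label{prop:shape}
Let $M$ be an intermediate or normal modal logic with the finite model property and with no independent axiomatization over $\Int$ or $\mathsf K$, respectively.
Then $M$ is the logic of all finite Kripke frames of some finitely axiomatizable logic.
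\end{prop}

\begin{proof}
By Theorem \ref{thm:criterion}, some finitely axiomatizable $L\subsetneq M$ is contained in no immediate predecessor of $M$.
It suffices to show that every finite rooted Kripke frame for $L$ validates $M$.
If not, take a counterexample $F$ of least size, and put $N=M\cap\Log F$.
Then $L\subseteq N\subsetneq M$.

Let $N\subsetneq N'\subseteq M$, so that $N'\oplus\Log F$ properly extends $\Log F$.
By J\'onsson's lemma \cite{Jonsson}, every subdirectly irreducible algebra in the variety generated by a finite modal or Heyting algebra is a homomorphic image of one of its subalgebras.
Hence $N'\oplus\Log F$ is the logic of a class of rooted Kripke frames smaller than $F$.
These validate $L$, and so they validate $M$.
By distributivity,
\[
N'=N'\oplus N=M\cap(N'\oplus\Log F)=M.
\]
Thus $N$ is an immediate predecessor of $M$, a contradiction.
\end{proof}

\begin{corollary}
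Exactly $\aleph_0$ intermediate logics have the finite model property and no independent axiomatization.
The same is true of normal modal logics.
\end{corollary}

\begin{proof}
Proposition \ref{prop:shape} gives the upper bound.
For the lower bound, consider an antichain of $n$ points with a least and a greatest element added.
This frame has one maximal point, so it validates $M_n$, and it refutes $\bw_k$ for $k<n$.
Hence the logics $M_n$ are pairwise distinct, and by Proposition \ref{prop:BE}, so are the logics $\rho M_n$.
\end{proof}

\begin{remark}
The finite model property in Theorem \ref{thm:main}(ii) cannot be strengthened to local tabularity, by the result on Jankov formulas recalled in the introduction.
The width cannot be lowered to $1$, since all intermediate logics of chains are finitely axiomatizable.
We do not know whether there are examples of width $2$ or $3$.
\end{remark}

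\end{document}
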